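\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{cellular-Lindel\"of}
\newcommand{\MA}{\mathrm{MA}_{\omega_1}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title{Productively cellular-Lindel\"of spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that the product of a space $Y$ with every Lindel\"of space is
\cL\ if and only if $Y$ has a dense productively Lindel\"of subspace, and that
the product of $Y$ with every \cL\ space is \cL\ if and only if, in addition,
$Y$ is ccc in every forcing extension. Under $\MA$, a regular space of countable
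spread has either property only if it is separable. This fails under CH, but it
holds in ZFC for spaces with a $G_\delta$-diagonal.
\end{abstract}
\maketitle

\section{Introduction}

Spaces are assumed to be Hausdorff, and regularity is not part of the definition
of \emph{Lindel\"of}. A space has \emph{countable spread} if it has no
uncountable discrete subspace. We write $\tau^+(Y)$ for the family of nonempty
open subsets of $Y$, and call a pairwise disjoint subfamily of $\tau^+(Y)$
\emph{cellular}. For other terminology see \cite{E} and \cite{K}.

Following A. Bella and S. Spadaro \cite{BS}, a space is \emph{\cL} if each of its
cellular families is met, member by member, by a single Lindel\"of subspace. All
ccc spaces have this property, and so do all spaces with a dense Lindel\"of
subspace. A space is \emph{productively Lindel\"of} (\emph{productively \cL}) if
its product with every Lindel\"of (\cL) space is Lindel\"of (\cL). The first of
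these classes contains the $\sigma$-compact spaces and is closed under continuous
images and $F_\sigma$-subspaces; an internal description of it is given in
\cite{AZ}. Concerning the second, W. Xuan and Y. Song proved the following.

\begin{Theorem}[\cite{XS}, Theorem 3.9]\label{XS}
Every separable space is productively \cL.
\end{Theorem}

They asked whether compact spaces are productively \cL, and asserted that spaces
of countable spread are. A. Dow and R.M. Stephenson, Jr.\ answered the question
negatively and refuted the assertion.

\begin{Theorem}[\cite{DS}]\label{DS}
There are a regular Lindel\"of space $X$ and a regular hereditarily Lindel\"of
space $Y$ such that $X\times Y$ is not \cL. There is also a compact space which
is not productively \cL.
\end{Theorem}

Their hereditarily Lindel\"of space is a particular subspace of J. Moore's L space
\cite{Mo}, constructed from a particular C-sequence. Later work on \cL\ spaces
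includes \cite{AGW}, on products with compact spaces, and \cite{HS}.
Theorems \ref{XS} and \ref{DS} leave the following open.

\begin{Question}\label{Q}
Which spaces $Y$ have a \cL\ product with every Lindel\"of space, and which are
productively \cL? In particular, does every non-separable regular space of
countable spread serve as the space $Y$ in Theorem \ref{DS}?
\end{Question}

We answer the first sentence of Question \ref{Q} in ZFC, for arbitrary spaces.
In Section 2 we show that $X\times Y$ is \cL\ for every Lindel\"of $X$ if and only
if $Y$ has a dense productively Lindel\"of subspace (Theorem \ref{A}). In
Section 3 we show that $Y$ is productively \cL\ if and only if it has such a
subspace and remains ccc in every forcing extension (Theorem \ref{B}).

Sections 4 and 5 show that the second sentence is independent of ZFC: the answer
is yes under $\MA$ and no under CH. They also give large classes of ZFC examples.
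These include every non-separable regular space of countable spread with a
$G_\delta$-diagonal, and every uncountable subspace of Moore's space, whatever
C-sequence is used. One question which we have not settled is stated in Section 6.

\section{Products with one factor Lindel\"of}

We shall use the following lemma of H. Duanmu, F. Tall and L. Zdomskyy. (If $E$
is not Lindel\"of, a one-point space will do for $P$.)

\begin{Lemma}[\cite{DTZ}, Lemma 1]\label{zero}
If $E$ is not productively Lindel\"of, then $P\times E$ is not Lindel\"of for some
zero-dimensional Lindel\"of space $P$.
\end{Lemma}

The \emph{Alexandroff double} $\mathbb D(P)$ of a space $P$ is the set
$P\times\{0,1\}$, where each $(p,1)$ is isolated and the basic neighborhoods of
$(p,0)$ are the sets $(U\times\{0,1\})\setminus\{(p,1)\}$, with $U$ an open
neighborhood of $p$. In \cite[Theorem 3.2]{DS} one such doubling is used to obtain
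density from a cellular family. We shall iterate the doubling along a long tree,
so that any given Lindel\"of subspace of the product is forced to stabilize at
some node. The idea of catching an unknown object along a branch is familiar from
S. Shelah's black boxes.

Fix a nonempty zero-dimensional Lindel\"of space $P$ and an infinite cardinal
$\kappa$. Let $T=P^{<\kappa}$ be the tree of sequences in $P$ of length less than
$\kappa$, and let $X=X(P,\kappa)$ be the disjoint union of $T\cup P^\kappa$ and
$\{\langle t,p\rangle:t\in T,\ p\in P\}$. Thus a copy of $P$ is attached at each
node of $T$. Put $s(x)=x$ for $x\in T\cup P^\kappa$, and $s(\langle t,p\rangle)=t$.
Let $Q$ be $\mathbb D(P)$ together with a new isolated point $*$. For $t\in T$
define $\varphi_t:X\to Q$ by
\[
\varphi_t(x)=\begin{cases}
(p,1)&\text{if } t\cat p\subset s(x),\\
(p,0)&\text{if } x=\langle t,p\rangle,\\
*&\text{otherwise,}
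\end{cases}
\]
and give $X$ the weakest topology making every $\varphi_t$ continuous. For
$t\in T\cup P^\kappa$ let $C_t=\{x\in X:t\subset s(x)\}$. For $t\in T$ we have
\[
C_t\setminus\{t\}=\varphi_t^{-1}(\mathbb D(P))\quad\text{and}\quad
C_{t\cat p}=\varphi_t^{-1}(p,1).
\]
The following are immediate for $u\in T$ and $t\in T\cup P^\kappa$:
\begin{align}
&\text{if $t\not\subset u$, then $\varphi_u$ is constant on $C_t$;}\label{f1}\\
&\text{if $t\subset u$, then $\varphi_u$ has the value $*$ at $t$ and on
$X\setminus C_t$.}\label{f2}
\end{align}

\begin{Claim}\label{basic}
The space $X$ is zero-dimensional and Hausdorff. For $t\in T$ and $p\in P$, the
set $C_t\setminus\{t\}$ is clopen and the point $t\cat p$ is isolated.
\end{Claim}

\begin{proof}
The sequence $s(x)$ is the union of those $t\cat p$ with $\varphi_t(x)=(p,1)$, and
if $s(x)\in T$, then $x$ is determined by $s(x)$ and $\varphi_{s(x)}(x)$. So the
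maps $\varphi_t$ embed $X$ in the zero-dimensional Hausdorff space $Q^T$. Finally,
$\mathbb D(P)$ is clopen in $Q$, and
$\{t\cat p\}=\varphi_t^{-1}(p,1)\cap\varphi_{t\cat p}^{-1}(*)$.
\end{proof}

\begin{Claim}\label{lind}
The space $X$ is Lindel\"of.
\end{Claim}

\begin{proof}
Let $\mathcal U$ be an open cover, and call a set \emph{large} if it is not covered
by countably many members of $\mathcal U$. Assume that $X=C_\emptyset$ is large.
We construct $b\in P^\kappa$ such that $C_{b\res\alpha}$ is large for every
$\alpha\le\kappa$. This is absurd, since $C_b=\{b\}$.

Suppose first that $t\in T$ and $C_t$ is large. Given $p\in P$, choose
$U\in\mathcal U$ containing $\langle t,p\rangle$. There are a neighborhood $N$ of
$(p,0)$ in $\mathbb D(P)$ and a finite $F\subset T\setminus\{t\}$ such that $U$
contains every $x\in\varphi_t^{-1}(N)$ satisfying
$\varphi_u(x)=\varphi_u(\langle t,p\rangle)$ for all $u\in F$. By \eqref{f1}, this
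last condition is automatic when $t\not\subset u$. By \eqref{f2}, it holds outside
$C_{t\cat q}$ when $t\cat q\subset u$. After removing finitely many points $(q,1)$
from $N$, we therefore have $\varphi_t^{-1}(N)\subset U$. As $P$ is Lindel\"of,
countably many of these sets $N$ cover all but countably many points $(q,1)$ of
$\mathbb D(P)$. Hence some $C_{t\cat q}$ is large.

Suppose next that $t$ has limit length $\delta\le\kappa$ and that
$C_{t\res\alpha}$ is large for all $\alpha<\delta$. Choose $U\in\mathcal U$
containing $t$, and a finite $F\subset T$ such that $U$ contains every $x$ with
$\varphi_u(x)=\varphi_u(t)$ for all $u\in F$. Take $\alpha<\delta$ so that each
$u\in F$ which does not extend $t$ does not extend $t\res\alpha$ either. By
\eqref{f1} and \eqref{f2}, $C_{t\res\alpha}\setminus C_t\subset U$. So $C_t$ is
large.
\end{proof}

\begin{Theorem}\label{A}
The following are equivalent for every space $Y$.
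\begin{enumerate}
\item[(a)] $X\times Y$ is \cL\ for every Lindel\"of space $X$.
\item[(b)] $X\times Y$ is \cL\ for every zero-dimensional Lindel\"of space $X$.
\item[(c)] $Y$ has a dense productively Lindel\"of subspace.
\end{enumerate}
\end{Theorem}

\begin{proof}
If $E$ is as in (c) and $X$ is Lindel\"of, then $X\times E$ is a dense Lindel\"of
subspace of $X\times Y$. So (c) implies (a), which implies (b).

Assume that (c) fails; in particular, $Y$ is infinite. For each dense $E\subset Y$,
Lemma \ref{zero} gives a zero-dimensional Lindel\"of space $P_E$ with
$P_E\times E$ not Lindel\"of. Form the topological sum of all the $P_E$ and of
$|\tau^+(Y)|$ one-point spaces. Let $P$ be this sum together with one further
point, whose basic neighborhoods omit finitely many summands. Then $P$ is
zero-dimensional and Lindel\"of, and
\begin{equation}\label{bad}
P\times E\text{ is not Lindel\"of for any dense }E\subset Y.
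\end{equation}
Fix a surjection $p\mapsto V_p$ of $P$ onto $\tau^+(Y)$. Let $\kappa=|Y|^+$ and
$X=X(P,\kappa)$. By Claims \ref{basic} and \ref{lind}, $X$ is zero-dimensional and
Lindel\"of, and
\[
\{\{t\cat p\}\times V_p:t\in T,\ p\in P\}
\]
is a cellular family in $X\times Y$. Suppose that a Lindel\"of subspace $L$ meets
all of its members.

For $t\in T$ let $L_t=L\cap((C_t\setminus\{t\})\times Y)$, and let $E_t$ be the
projection of $L_t$ to $Y$. Then $L_t$ is Lindel\"of, being closed in $L$. The set
$E_t$ meets every $V_p$, and so is dense. Also $E_u\subset E_t$ whenever
$t\subset u$. There must be a $t\in T$ such that
\[
E_{t\cat p}=E_t\quad\text{for all }p\in P.
\]
Otherwise we could construct $b\in P^\kappa$ with
$E_{b\res(\alpha+1)}\subsetneq E_{b\res\alpha}$ for all $\alpha<\kappa$, although
$|Y|<\kappa$.

Fix such a $t$, let $r:\mathbb D(P)\to P$ be the projection, and consider the
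continuous map $L_t\to P\times E_t$ given by $(x,y)\mapsto(r(\varphi_t(x)),y)$.
If $p\in P$ and $y\in E_t$, then $y\in E_{t\cat p}$, so $(x,y)\in L$ for some
$x\in C_{t\cat p}$. This point of $L_t$ is mapped to $(p,y)$. Thus the map is onto
and $P\times E_t$ is Lindel\"of, contrary to \eqref{bad}. Hence (b) fails.
\end{proof}

\section{Products with one factor \cL}

When the other factor is only assumed to be \cL, one more condition on $Y$ is
needed.

\begin{Definition}
A space $Y$ is \emph{absolutely ccc} if every forcing notion forces that each
pairwise disjoint subfamily of the ground model set $\tau^+(Y)$ is countable.
\end{Definition}

This holds whenever $\tau^+(Y)$ is the union of countably many families, each with
a finite bound on the sizes of its disjoint subfamilies. So separable spaces,
Cantor cubes $2^\Lambda$, and spaces carrying a finite measure which is positive
on all nonempty open sets are absolutely ccc.

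\begin{Lemma}\label{refine}
Let $Y$ be absolutely ccc, and let $U_i\times V_i$, $i\in I$, be pairwise disjoint
nonempty open boxes in $X\times Y$. Then there are nonempty open sets
$U_i'\subset U_i$ and a partition $I=\bigcup_{n<\omega}I_n$ such that, for each
$n$, the sets $U_i'$, $i\in I_n$, are pairwise disjoint.
\end{Lemma}

\begin{proof}
Force with $\tau^+(X)$, ordered by inclusion. If $G$ is generic and
$J=\{i\in I:U_i\in G\}$, then the sets $U_i$, $i\in J$, meet pairwise. So the sets
$V_i$, $i\in J$, are pairwise disjoint, and $J$ is countable in the extension. Let
$\dot e$ name an injection of $J$ into $\omega$. Since $U_i$ forces $i\in\dot J$,
there are a condition $U_i'\subset U_i$ and $n_i<\omega$ such that $U_i'$ forces
$\dot e(i)=n_i$. If $i\ne j$ and $n_i=n_j$, then $U_i'$ and $U_j'$ are
incompatible, that is, disjoint. Put $I_n=\{i:n_i=n\}$.
\end{proof}

\begin{Lemma}\label{algebra}
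Suppose that $Y$ is not absolutely ccc. Then there are a complete Boolean algebra
$\mathbb B$ forcing some cardinal $\lambda$ to be $\omega_1$, antichains
$\mathcal P_\xi\subset\mathbb B^+$ for $\xi<\lambda$, and sets
$V_{\xi,b}\in\tau^+(Y)$ for $b\in\mathcal P_\xi$, such that:
\begin{enumerate}
\item[(i)] if $b\in\mathcal P_\xi$, $c\in\mathcal P_\eta$, $(\xi,b)\ne(\eta,c)$
and $b\wedge c>0$, then $V_{\xi,b}\cap V_{\eta,c}=\emptyset$;
\item[(ii)] for all $c\in\mathbb B^+$ and $\beta<\lambda$ there are
$\xi\in(\beta,\lambda)$ and $b\in\mathcal P_\xi$ with $b\le c$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By restricting below a condition, we obtain a poset $\mathbb P$ and a cardinal
$\lambda$ such that $\mathbb P$ forces that $\lambda=\omega_1$ and that there are
pairwise disjoint sets $\dot V_\xi\in\tau^+(Y)$, $\xi<\lambda$. Follow $\mathbb P$
by the poset $\dot{\mathbb Q}$ of all sequences of countable length of elements of
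$\mathbb P$, as computed in the $\mathbb P$-extension. Let $\mathbb B$ be the
completion of $\mathbb P*\dot{\mathbb Q}$. Since $\dot{\mathbb Q}$ is countably
closed, $\mathbb B$ also forces $\lambda=\omega_1$.

Let $G*H$ be generic. Then $h=\bigcup H$ maps $\lambda$ onto $\mathbb P$, so
$|G|\le\lambda$. For $\xi<\lambda$ choose a name $\dot q_\xi$ for a condition
whose value under $G$ is $h\res\xi$. The conditions $(p,\dot q_\xi)$, with $p\in G$
and $\xi<\lambda$, generate $G*H$. Thus the generic filter $\Gamma$ on $\mathbb B$
is generated by at most $\lambda$ elements. Listing each of them cofinally often,
we get names $\dot g_\xi$, $\xi<\lambda$, for elements of $\Gamma$ such that it is
forced that every member of $\Gamma$ lies above $\dot g_\xi$ for cofinally many
$\xi$.

Let $\mathcal P_\xi$ be a maximal antichain of conditions deciding both
$\dot V_\xi$ and $\dot g_\xi$, and let $V_{\xi,b}$ be the value which $b$ gives to
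$\dot V_\xi$. Then (i) is clear. For (ii), choose $c'\le c$ and $\xi>\beta$ such
that $c'$ forces $\dot g_\xi\le c$, and choose $b\in\mathcal P_\xi$ compatible with
$c'$. The value $g$ which $b$ gives to $\dot g_\xi$ satisfies $g\le c$. Also
$b\le g$, because $b$ forces $g\in\Gamma$.
\end{proof}

For the next three claims, fix $Y$ and objects as in Lemma \ref{algebra}. Let $K$
be the Stone space of $\mathbb B$, and write $[b]$ for the clopen set determined
by $b$. Put $M=K\times2^\lambda$ and
\[
U_{\xi,b}=[b]\times\{z\in2^\lambda:z(\xi)=1\}\qquad(\xi<\lambda,\ b\in\mathcal P_\xi).
\]
Let $M_0$ be the dense set of those $(u,z)\in M$ for which $z^{-1}(1)$ is finite.
Let $\mathcal D$ be the family of all nonempty $D\subset M_0$ whose points have
pairwise disjoint neighborhoods in $M$.

\begin{Claim}\label{miss}
If $D_n\in\mathcal D$ for $n<\omega$, then some $U_{\xi,b}$ is disjoint from every
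$\overline{D_n}$.
\end{Claim}

\begin{proof}
For each $n$ choose pairwise disjoint basic neighborhoods
$[a_{n,d}]\times W_{n,d}$ of the points $d\in D_n$. Let $\dot S$ name the union of
the finite sets $z^{-1}(1)$, over all $n$ and all $d=(u,z)\in D_n$ such that
$a_{n,d}$ is in the generic filter $\Gamma$. For fixed $n$, the sets $W_{n,d}$ with
$a_{n,d}\in\Gamma$ are pairwise disjoint. As $2^\lambda$ is absolutely ccc,
$\dot S$ is forced to be countable. So some $c\in\mathbb B^+$ forces
$\dot S\subset\beta$ for some $\beta<\lambda$. Take $\xi$ and $b$ as in (ii). If
$d=(u,z)\in D_n\cap U_{\xi,b}$, then $b$ and $a_{n,d}$ both belong to the
ultrafilter $u$. Hence $b\wedge a_{n,d}$ is a nonzero condition below $c$ which
forces $\xi\in\dot S$, a contradiction. So the open set $U_{\xi,b}$ misses every
$D_n$, and therefore every $\overline{D_n}$.
\end{proof}

Let $\Lambda=\mathcal D\times\omega$, and identify $2^\Lambda$ with the power set
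of $\Lambda$. For $D\in\mathcal D$ let $S_D$ consist of the subsets of $\Lambda$
which differ finitely from $\{D\}\times\omega$. The sets $S_D$ are pairwise
disjoint, $\sigma$-compact and dense in $2^\Lambda$. Define
\[
Z=\bigcup_{D\in\mathcal D}\overline D\times S_D\subset M\times2^\Lambda .
\]
The space $Z$ is zero-dimensional. It is dense in $M\times 2^\Lambda$, since every
one-point subset of $M_0$ belongs to $\mathcal D$.

\begin{Claim}\label{Zcl}
The space $Z$ is \cL.
\end{Claim}

\begin{proof}
By shrinking, it suffices to consider a cellular family of traces on $Z$ of open
boxes $U_i\times V_i\subset M\times2^\Lambda$. Since $Z$ is dense, the boxes
themselves are pairwise disjoint. Obtain $U_i'$ and $I_n$ from Lemma \ref{refine}.
For each nonempty $I_n$, form $D_n\in\mathcal D$ by choosing one point of
$M_0\cap U_i'$ for every $i\in I_n$. Then $\bigcup_n\overline{D_n}\times S_{D_n}$
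is a $\sigma$-compact subset of $Z$ which meets every box.
\end{proof}

\begin{Claim}\label{few}
A Lindel\"of subspace of $Z$ meets only countably many of the sets
$\overline D\times S_D$.
\end{Claim}

\begin{proof}
Otherwise its projection to $2^\Lambda$ is a Lindel\"of subspace of
$\bigcup_DS_D$ containing points
$w_\alpha=(\{D_\alpha\}\times\omega)\mathbin{\triangle}F_\alpha$,
$\alpha<\omega_1$, where the $D_\alpha$ are distinct and the $F_\alpha$ are finite.
We may assume that the $F_\alpha$ form a $\Delta$-system with root $R$. At any
given coordinate, at most two of the $w_\alpha$ differ from $R$. So $R$ is the
only complete accumulation point of $\{w_\alpha:\alpha<\omega_1\}$ in $2^\Lambda$.
But $R$ is finite, and hence belongs to no $S_D$.
\end{proof}

\begin{Theorem}\label{B}
A space $Y$ is productively \cL\ if and only if it is absolutely ccc and has a
dense productively Lindel\"of subspace. If it is not productively \cL, then there
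is a zero-dimensional \cL\ space whose product with $Y$ is not \cL.
\end{Theorem}

\begin{proof}
Suppose that $Y$ is absolutely ccc, that $E\subset Y$ is dense and productively
Lindel\"of, and that $X$ is \cL. Given a cellular family in $X\times Y$, shrink its
members to boxes $U_i\times V_i$ and apply Lemma \ref{refine}. For each $n$ choose
a Lindel\"of $L_n\subset X$ meeting $U_i'$ for all $i\in I_n$. Then
$(\bigcup_nL_n)\times E$ is Lindel\"of and meets every box.

If $Y$ has no dense productively Lindel\"of subspace, apply Theorem \ref{A}. If $Y$
is not absolutely ccc, take the \cL\ space $Z$ constructed above. By
Lemma \ref{algebra}(i), the sets
\[
\bigl((U_{\xi,b}\times2^\Lambda)\cap Z\bigr)\times V_{\xi,b}
\qquad(\xi<\lambda,\ b\in\mathcal P_\xi)
\]
form a cellular family in $Z\times Y$. Let $L\subset Z\times Y$ be Lindel\"of. By
Claim \ref{few}, its projection to $M$ is covered by countably many sets
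$\overline{D_n}$ with $D_n\in\mathcal D$. By Claim \ref{miss}, $L$ misses a member
of the family.
\end{proof}

In particular, the question about compact factors has the following complete
answer.

\begin{Corollary}\label{compact}
A compact space is productively \cL\ if and only if it is absolutely ccc.
\end{Corollary}

\section{Factors of countable spread}

By Theorem \ref{A}, it remains to study productively Lindel\"of spaces of countable
spread. We write $C(E)$ for the set of continuous real-valued functions on $E$.
Two elementary facts will be used repeatedly. First, every $\omega_1$-sequence in
a Lindel\"of space has a \emph{complete accumulation point}, meaning a point each
of whose neighborhoods contains the $\alpha$th term for uncountably many $\alpha$.
Second, if $F$ is a closed noncompact subset of a regular Lindel\"of space $E$,
then some $g\in C(E)$ is unbounded above on $F$.

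The next lemma is the main step. Its proof extends to arbitrary spaces the idea,
used for a Souslin tree in \cite[Claim 4.5]{DS}, of a sequence in a product which
converges to a missing diagonal.

\begin{Lemma}\label{fibers}
Let $E$ be a regular productively Lindel\"of space of countable spread. Then there
are a countable set $D\subset E$, a cozero set $O\subset E$ with $O\cup D$ dense
in $E$, and a continuous map $\pi:O\to\mathbb R^\omega$ with compact fibers.
\end{Lemma}

\begin{proof}
For $\mathcal F\subset C(E)$ let
$[y;\mathcal F]=\{z\in E:f(z)=f(y)\text{ for all }f\in\mathcal F\}$. It suffices to
find countable sets $\mathcal F\subset C(E)$ and $D\subset E$ such that
\begin{equation}\label{goal}
[y;\mathcal F\cup\{f\}]\text{ is compact whenever $f\in C(E)$ vanishes on $D$ and
$f(y)\ne0$.}
\end{equation}
Indeed, a maximal cellular family of cozero subsets of $E\setminus\overline D$ is
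countable, so its union $O$ is the cozero set of some $f$. We then let $\pi$ be
the restriction to $O$ of the diagonal product of $\mathcal F\cup\{f\}$.

Assume that \eqref{goal} fails for all countable $\mathcal F$ and $D$. By
recursion on $\alpha<\omega_1$ we can then choose $f_\alpha,g_\alpha\in C(E)$ and
points $y_\alpha$ and $d_{\alpha,n}$, $n<\omega$, such that:
\begin{enumerate}
\item $f_\alpha(y_\alpha)\ne0$, and $f_\alpha(d_{\beta,n})=0$ for all
$\beta<\alpha$ and $n<\omega$;
\item $d_{\alpha,n}\in[y_\alpha;\{f_\beta,g_\beta:\beta<\alpha\}\cup\{f_\alpha\}]$;
\item $g_\alpha(d_{\alpha,n})\ge n$.
\end{enumerate}
Define $\Phi:E\to([-\infty,\infty]^2)^{\omega_1}$ by
$\Phi(y)(\alpha)=(f_\alpha(y),g_\alpha(y))$. Let $x_\alpha$ be a cluster point of
$\langle\Phi(d_{\alpha,n}):n<\omega\rangle$ in this compact product. The second
entry of $x_\alpha(\alpha)$ is $\infty$, and
\begin{equation}\label{agree}
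x_\alpha\res\alpha=\Phi(y_\alpha)\res\alpha=\Phi(d_{\alpha,n})\res\alpha
\quad\text{for all }n.
\end{equation}

We check that $X=\{x_\alpha:\alpha<\omega_1\}$ is Lindel\"of. From a cover by basic
open sets with no countable subcover, we could recursively choose an uncountable
$A\subset\omega_1$ and basic neighborhoods $N_\alpha$ of $x_\alpha$,
$\alpha\in A$, such that whenever $\alpha<\beta$ are in $A$, the set $N_\alpha$
omits $x_\beta$ and depends only on coordinates below $\beta$. Pick
$e_\alpha\in\{d_{\alpha,n}:n<\omega\}$ with $\Phi(e_\alpha)\in N_\alpha$. The open
set
\[
\{y\in E:\Phi(y)\in N_\alpha\text{ and }f_\alpha(y)\ne0\}
\]
contains $e_\alpha$. For $\beta\in A$, it omits $e_\beta$ by (1) if
$\beta<\alpha$, and by \eqref{agree} if $\beta>\alpha$. So
$\{e_\alpha:\alpha\in A\}$ is uncountable and discrete, which is impossible.

Thus $X\times E$ is Lindel\"of, and
$\langle(x_\alpha,y_\alpha):\alpha<\omega_1\rangle$ has a complete accumulation
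point $(x_\gamma,y)$. The set of those $(x,z)$ for which the second entry of
$x(\gamma)$ equals $g_\gamma(z)$ is closed. By \eqref{agree} it contains
$(x_\alpha,y_\alpha)$ for all $\alpha>\gamma$, so it contains $(x_\gamma,y)$. This
gives $g_\gamma(y)=\infty$, a contradiction.
\end{proof}

The following argument is not new. It goes back to Z. Szentmikl\'ossy \cite{Sz};
see also \cite[Theorem 7.10]{T} and \cite[Lemma 3.1]{R}. We include it in the form
we need.

\begin{Lemma}[$\MA$]\label{MA}
Let all finite powers of $H$ be Lindel\"of. For $\alpha<\omega_1$ let $U_\alpha$ be
an open neighborhood of a point $y_\alpha\in H$, with $y_\beta\notin U_\alpha$ for
$\beta<\alpha$. If each point of $H$ belongs to $\overline{U_\alpha}$ for only
countably many $\alpha$, then $H$ has an uncountable discrete subspace.
\end{Lemma}

\begin{proof}
Consider the poset of finite $q\subset\omega_1$ such that $y_\beta\notin U_\alpha$
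whenever $\alpha<\beta$ are in $q$, ordered by reverse inclusion. If it is ccc,
then by $\MA$ uncountably many singletons are pairwise compatible, and the
corresponding points form a discrete set.

Suppose that it has an uncountable antichain. After passing to a $\Delta$-system
and discarding the root, we obtain sets $a_\xi$, $\xi<\omega_1$, of the same finite
size $n\ge 1$, with the following property: if $\xi<\eta$, then
$\max a_\xi<\min a_\eta$, and $y_\beta\in U_\alpha$ for some $\alpha\in a_\xi$ and
$\beta\in a_\eta$. Let $p_\xi\in H^n$ list $\{y_\beta:\beta\in a_\xi\}$, and let
$z$ be a complete accumulation point of $\langle p_\xi:\xi<\omega_1\rangle$. For
some $\xi$, no coordinate of $z$ lies in
$W=\bigcup_{\alpha\in a_\xi}\overline{U_\alpha}$. Then $(H\setminus W)^n$ is a
neighborhood of $z$ which omits $p_\eta$ for every $\eta>\xi$, a contradiction.
\end{proof}

In the known proofs, the hypothesis on the sets $\overline{U_\alpha}$ comes from
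countable tightness or the absence of free sequences in finite powers. Here it
will come from Lemma \ref{fibers}. (The statement that under $\MA$ every L space
has a non-Lindel\"of finite power appears in \cite[Section 5]{MSS}. We know no
proof of it without some such assumption, and we do not use it.)

We also need a theorem of K. Alster.

\begin{Theorem}[\cite{A}]\label{alster}
Assume {\rm CH}, and let $E$ be a regular productively Lindel\"of space of weight
at most $\omega_1$. If $\mathcal G$ is a family of $G_\delta$-subsets of $E$ such
that each compact subset of $E$ is contained in a member of $\mathcal G$, then
countably many members of $\mathcal G$ cover $E$.
\end{Theorem}

\begin{Theorem}\label{C}
Let $Y$ be a regular space of countable spread such that $X\times Y$ is \cL\ for
every zero-dimensional Lindel\"of space $X$.
\begin{enumerate}
\item If $\MA$ holds, then $Y$ is separable.
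\item If $Y$ has a $G_\delta$-diagonal, then $Y$ is separable.
\item If $|Y|<\mathfrak c$, then $Y$ has a dense $\sigma$-compact subspace.
\item If {\rm CH} holds, then $Y$ has a dense $\sigma$-compact subspace.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Theorem \ref{A}, $Y$ has a dense productively Lindel\"of subspace $E$, and it is
enough to prove each conclusion for $E$. Fix $D$, $O$ and $\pi$ as in
Lemma \ref{fibers}. Being an $F_\sigma$-subset of $E$, the space $O$ is
productively Lindel\"of.

\smallskip
(1) We first recall why each compact $K\subset E$ is separable. Otherwise there
are $y_\alpha\in K$ and open neighborhoods $U_\alpha$ of $y_\alpha$, for
$\alpha<\omega_1$, such that $\overline{U_\alpha}$ misses
$\overline{\{y_\beta:\beta<\alpha\}}$. A compact space of countable spread has
countable tightness \cite[Theorem 7.12]{H}. So
$H=\bigcup_\alpha\overline{\{y_\beta:\beta<\alpha\}}$ is compact, and
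Lemma \ref{MA}, applied to the sets $U_\alpha\cap H$, gives a contradiction.

Now assume that $O$ is not separable. Since the fibers of $\pi$ are separable, we
can choose $y_\alpha\in O$ and open neighborhoods $U_\alpha$ of $y_\alpha$ such
that $\overline{U_\alpha}$ misses $\pi^{-1}(\pi(y_\beta))$ for all
$\beta<\alpha<\omega_1$. Let $S=\{\pi(y_\alpha):\alpha<\omega_1\}$ and
$H=\pi^{-1}(S)$. Each point of $H$ lies in only countably many
$\overline{U_\alpha}$. The graph of $\pi\res H$ is a closed copy of $H$ in
$O\times S$, so $H^n$ is homeomorphic to a closed subspace of $O^n\times S^n$.
This product is Lindel\"of, because $S^n$ is second countable and $O$ is
productively Lindel\"of. Lemma \ref{MA} again gives a contradiction. So $O$, and
with it $E$, is separable.

\smallskip
(2) A regular Lindel\"of space with a $G_\delta$-diagonal is submetrizable
\cite[Section 2]{G}, so there is a continuous injection
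$\rho:E\to\mathbb R^\omega$. Assume that $E$ is not separable. Choose points
$y_\alpha$ and open neighborhoods $U_\alpha$ of $y_\alpha$ such that
$y_\beta\notin\overline{U_\alpha}$ for $\beta<\alpha<\omega_1$. Fix a countable
base $\mathcal B$ of $\mathbb R^\omega$ closed under finite intersections. Let $X$
be $\omega_1$ with the Hausdorff topology generated by the sets
\[
\widetilde B=\{\alpha:\rho(y_\alpha)\in B\}\quad(B\in\mathcal B),\qquad
N_\gamma=\{\gamma\}\cup\{\alpha:y_\alpha\notin\overline{U_\gamma}\}
\quad(\gamma<\omega_1).
\]

Suppose that $X$ is not Lindel\"of. Then there are an uncountable
$A\subset\omega_1$ and neighborhoods
$\widetilde{B_\alpha}\cap\bigcap_{\gamma\in a_\alpha}N_\gamma$ of the points
$\alpha\in A$, with $a_\alpha$ finite, each of which omits all later points of $A$.
By thinning $A$, we may assume that the $B_\alpha$ are all equal, that the
$a_\alpha$ form a $\Delta$-system with root $r$, and that every element of
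$a_\alpha\setminus r$ exceeds every element of $A\cap\alpha$. Let
$W_\alpha=\bigcup_{\gamma\in a_\alpha\setminus r}\overline{U_\gamma}$, and let
$\beta\in A$. If $\beta<\alpha$, then $y_\beta\notin W_\alpha$. If $\beta>\alpha$,
then $\beta\notin N_\gamma$ for some $\gamma\in a_\alpha\setminus r$, and so
$y_\beta\in W_\alpha$. Hence, if $\alpha'$ is the successor of $\alpha$ in $A$, the
neighborhood $U_\alpha\setminus W_{\alpha'}$ of $y_\alpha$ contains no $y_\beta$
with $\beta\in A\setminus\{\alpha,\alpha'\}$. It follows that
$\{y_\alpha:\alpha\in A\}$ is discrete, a contradiction.

So $X\times E$ is Lindel\"of, and $\langle(\alpha,y_\alpha):\alpha<\omega_1\rangle$
has a complete accumulation point $(\gamma,y)$. The sequence lies in the closed set
$\{(\alpha,z):\rho(y_\alpha)=\rho(z)\}$, so $y=y_\gamma$. But the neighborhood
$N_\gamma\times U_\gamma$ of $(\gamma,y_\gamma)$ contains only one term of the
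sequence. This contradiction shows that $E$ is separable.

\smallskip
(3) The space $S=\pi(O)$ is productively Lindel\"of, and all of its compact subsets
are countable because $|S|<\mathfrak c$. We apply the standard argument of
E. Michael \cite{Mi}. Embed $S$ in $[0,1]^\omega$, and let $X$ be $[0,1]^\omega$
with the points of $S$ made isolated. Given an open cover of $X$, countably many
of its members cover $X\setminus S$, and what they leave uncovered lies in a
compact subset of $S$. So $X$ is Lindel\"of. As $\{(s,s):s\in S\}$ is closed and
discrete in $X\times S$, the set $S$ is countable. Hence $O\cup D$ is
$\sigma$-compact.

\smallskip
(4) Call a subset of $E$ \emph{small} if it is contained in the closure of a
$\sigma$-compact subset of $E$. Countable unions of small sets are small. Using
CH, choose an elementary submodel $M$ of a large $H(\theta)$ such that $E\in M$,
$|M|=\omega_1$ and $M^\omega\subset M$. Let $\Phi$ be the diagonal product of the
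functions in $C(E)\cap M$. Then $\Phi(E)$ is productively Lindel\"of and has weight
at most $\omega_1$. By Theorem \ref{alster}, it suffices to show that each compact
$K\subset\Phi(E)$ is contained in a $G_\delta$-subset of $\Phi(E)$ whose preimage
is small.

Assume that this fails for $K$. We choose $y_\alpha\in E\cap M$ and
$f_\alpha\in C(E)\cap M$, $\alpha<\omega_1$, with $f_\alpha$ vanishing on
$\Phi^{-1}(K)$. At stage $\alpha$, the set $\bigcap_{\beta<\alpha}f_\beta^{-1}(0)$
is the preimage of a $G_\delta$-set containing $K$, so it is not small. Hence
neither is
\[
H=\bigcap_{\beta<\alpha}f_\beta^{-1}(0)\setminus\overline{\{y_\beta:\beta<\alpha\}}.
\]
In particular $\overline H$ is not compact. Since $H\in M$, some $g\in C(E)\cap M$
is unbounded above on $H\cap M$. As $g$ is a coordinate of $\Phi$, it is bounded on
$\Phi^{-1}(K)$ by some integer $m$. Choose $y_\alpha\in H\cap M$ with
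$g(y_\alpha)>m$, and let $f_\alpha=\max(g-m,0)$. When the recursion is complete,
the open set $\{y:f_\alpha(y)>0\}\setminus\overline{\{y_\beta:\beta<\alpha\}}$
contains $y_\alpha$ and no other $y_\beta$. This contradicts countable spread.
\end{proof}

By Theorem \ref{A}, a space with a dense $\sigma$-compact subspace has a \cL\
product with every Lindel\"of space. So each part of Theorem \ref{C} is in fact a
characterization.

\section{ZFC and consistent examples}

We begin with examples that need no additional axioms.

\begin{Corollary}\label{ZFC}
For each of the following regular spaces $Y$ there is a zero-dimensional
Lindel\"of space $X$ such that $X\times Y$ is not \cL:
\begin{enumerate}
\item any non-separable space of countable spread with a $G_\delta$-diagonal, and
in particular any non-separable hereditarily Lindel\"of topological group;
\item any hereditarily Lindel\"of space of cardinality $\omega_1$ in which
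countable sets have countable closures.
\end{enumerate}
Every non-separable regular space of countable spread has a subspace as in
{\rm(2)}.
\end{Corollary}

\begin{proof}
For (1) apply Theorem \ref{C}(2). In a hereditarily Lindel\"of group the identity
is a $G_\delta$-point, and so the diagonal is a $G_\delta$-set.

For (2), note that an uncountable compact subset of $Y$ would be first countable
and not scattered. It would therefore contain a nonempty countable set without
isolated points, and the closure of such a set is uncountable. So every
$\sigma$-compact subset of $Y$ is countable, and none is dense. Now apply
Theorem \ref{C}(3) if CH fails, and Theorem \ref{C}(4) if it holds.

Finally, a non-separable space contains points $y_\alpha$, $\alpha<\omega_1$, with
$y_\alpha\notin\overline{\{y_\beta:\beta<\alpha\}}$. In the subspace they form,
countable sets have countable closures. If this subspace were not hereditarily
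Lindel\"of, it would have an uncountable right-separated subsequence, which would
be discrete.
\end{proof}

Groups as in (1) exist in ZFC by \cite{PW}. Every uncountable subspace of Moore's
space satisfies (2), for any C-sequence \cite{Mo}. Thus the first part of
Theorem \ref{DS} follows from the mere existence of an L space, with no analysis
of oscillations.

\begin{Corollary}\label{indep}
Under $\MA$ the following are equivalent for a regular space $Y$ of countable
spread:
\begin{enumerate}
\item $Y$ is separable;
\item $Y$ is productively \cL;
\item $X\times Y$ is \cL\ for every zero-dimensional Lindel\"of space $X$.
\end{enumerate}
Under {\rm CH} there is a compact hereditarily Lindel\"of space which satisfies
{\rm(2)} and {\rm(3)} but not {\rm(1)}.
\end{Corollary}

\begin{proof}
The equivalence follows from Theorems \ref{XS} and \ref{C}(1). Under CH, K. Kunen
\cite{K2} constructed a compact, hereditarily Lindel\"of, non-separable space which
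is the support of a Borel probability measure. It is absolutely ccc, so
Corollary \ref{compact} applies.
\end{proof}

\begin{Remark}\rm
Regularity cannot be omitted from Corollary \ref{indep}. Let $Y$ be $[0,1]$ with
the topology whose open sets are $U\setminus C$, where $U$ is Euclidean open and
$C$ is countable. Then $Y$ is Hausdorff, hereditarily Lindel\"of and non-separable.
It is absolutely ccc, since two open sets which are co-countable in the same
rational interval must meet. If $X$ is Lindel\"of and boxes
$W\times(U\setminus C)$ cover $X\times Y$, then countably many of the corresponding
boxes $W\times U$ cover $X\times[0,1]$. So countably many of the original boxes
cover everything outside the product of $X$ with a countable set, and that product
is Lindel\"of. Thus $Y$ is productively Lindel\"of, and it is productively \cL\ by
Theorem \ref{B}.

Nor can the Lindel\"of space $X$ which witnesses the failure of (3) be taken to be
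ccc, since under $\MA$ a product of two ccc spaces is ccc.
\end{Remark}

\section{Remarks}

The space $X$ produced by Theorem \ref{A} is very large, whereas both factors of
the ZFC example in \cite{DS} have cardinality $\omega_1$. We have made no attempt
to reduce its size.

Theorems \ref{A} and \ref{B} hold for all spaces in ZFC. The more concrete
description in Theorem \ref{C}, however, has been proved only under one of its four
hypotheses. We do not know whether they can be dropped.

\begin{Question}
Is it provable in {\rm ZFC} that every regular productively Lindel\"of space of
countable spread has a dense $\sigma$-compact subspace?
\end{Question}

By Theorem \ref{C}, a counterexample would have cardinality at least $\mathfrak c$
and no $G_\delta$-diagonal, and could exist only if both CH and $\MA$ fail.

\end{document}
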